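\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}

\begin{document}

\title[Small gaps in the spectrum of tori]{Small gaps in the spectrum of tori: a short proof of the asymptotic formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Radziwi\l\l\ proved that the pair correlation of the Laplace spectrum stays Poissonian down to the Planck scale for almost every flat torus, and for almost every rectangular one. We give short proofs of both theorems, based on a common reduction. For general tori the argument reaches gaps of size $(\log N)^{106}/N$.
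\end{abstract}

\maketitle

\section{Introduction}

How many pairs among the first $N$ eigenvalues of a flat torus lie within a tiny distance of each other? The eigenvalues are the values of a positive binary quadratic form at integer points. Since the geodesic flow is integrable, the conjecture of Berry and Tabor \cite{BT} suggests that for a generic torus the answer is the same as for a Poisson process.

For windows of fixed length, Sarnak \cite{Sa} confirmed this for almost all tori. Eskin, Margulis and Mozes \cite{EMM} did so under an explicit diophantine condition, and Lindenstrauss, Mohammadi and Wang \cite{LMW} added a power saving. Blomer and Radziwi\l\l\ \cite{BR} showed that almost surely the window may be as short as $N^{-1+\eta}$. The purpose of this note is to simplify the proofs of their two theorems.

Let $q_{\bm\alpha}(m,n)=\alpha_1m^2+\alpha_2mn+\alpha_3n^2$, where $\bm\alpha$ lies in the set $\mathcal D$ given by $0\le\alpha_2\le\alpha_1\le\alpha_3$ and $\alpha_1>0$. List the numbers
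$$\frac{\pi\, q_{\bm\alpha}(m,n)}{\sqrt{4\alpha_1\alpha_3-\alpha_2^2}},\qquad m>0,\ \text{ or }\ m=0 \text{ and } n>0,$$
as $0<\Lambda_1\le\Lambda_2\le\dots$. They have mean spacing one, and we put
$$P(\bm\alpha,N,I)=\frac1N\#\{(j,k)\mid j\ne k,\ \Lambda_j,\Lambda_k\le N,\ \Lambda_j-\Lambda_k\in I\}.$$
``Almost all'' refers to Lebesgue measure, which has the same null sets as the measures used in \cite{BR}.

\begin{theorem}\label{thm1}
For almost all $\bm\alpha\in\mathcal D$ one has
\begin{equation}\label{asymp}
P(\bm\alpha,N,[0,\Delta])=(1+o(1))\Delta,\qquad N\to\infty,
\end{equation}
uniformly in $(\log N)^{106}/N\le\Delta\le N^{1/2}$.
\end{theorem}

This contains \cite[Theorem 1]{BR}, where the range is $N^{-1+\eta}\le\Delta\le N^{-\eta}$.

Rectangular tori correspond to $\alpha_2=0$. Because of their extra symmetry, the $\Lambda_j$ are now taken to be the numbers
$$\frac{\pi\,q_{\bm\alpha}(m,n)}{4\sqrt{\alpha_1\alpha_3}},\qquad m>0,\ n\ge0.$$
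Here the almost sure existence of gaps of size $N^{-1+\eta}$ is due to Blomer, Bourgain, Radziwi\l\l\ and Rudnick \cite{BBRR}. The next statement contains \cite[Theorem 2]{BR}, where $\Delta\ll1$.

\begin{theorem}\label{thm2}
Let $\eta>0$. For almost all $(\alpha_1,\alpha_3)\in\R_{>0}^2$, formula \eqref{asymp} holds uniformly in $N^{-1+\eta}\le\Delta\le N^{1/2}$.
\end{theorem}

In \cite{BR} the two theorems have separate proofs, each with its own evaluation of the main term. We instead compare the window $\Delta$, in $L^1$, with the long window $N^{3/4}$, for which Weyl's law gives the answer at once. The comparison is made on small boxes by Plancherel's theorem. This device is taken from Bourgain's work on diagonal forms \cite[Sections 2--3]{Bo}, which builds on \cite{BBRR}. Boxes and a first moment bound for degenerate terms also occur in the proof of \cite[Theorem 2]{BR}.

The main simplification concerns Theorem \ref{thm1}. The proof in \cite{BR} evaluates a second moment asymptotically and has to control three quartic forms in eight variables. We need only an upper bound, and its only arithmetic input is the spacing of Farey fractions. The saving comes from a Jacobian, as in Kaufman's proof \cite{Ka} of Marstrand's projection theorem.

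For Theorem \ref{thm2} we keep the central idea of \cite{BR}, which comes from Matom\"aki and Radziwi\l\l\ \cite{MR}: extract a prime from one of three variables, and split the frequencies according to the size of the sum over primes. We discard all inconvenient integers in $L^1$ beforehand, using a decomposition of the kind employed by Bourgain, Sarnak and Ziegler \cite{BSZ}. The Dirichlet polynomials then factor exactly. This dispenses with Ramar\'e's identity and its error terms, with the asymptotic count of sifted integers, and with the Hal\'asz--Montgomery inequality. The textbook estimates that we quote are stated in Section \ref{rect}.

We have not optimized the exponent $106$. For rectangular tori, \cite{BR} mentions without proof an extension to $\Delta=(\log N)^A/N$, which we do not pursue. By a result of Aistleitner, El-Baz and Munsch \cite{AEM}, some power of $\log N$ is necessary in that case.

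\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We speak of the \emph{general} and the \emph{rectangular} case. With $x=\alpha_2/(2\alpha_3)$ and $y=\alpha_1/\alpha_3-x^2$, the form $q_{\bm\alpha}/\alpha_3$ becomes
$$q(m,n)=ym^2+(n+xm)^2.$$
The $\Lambda_j$ depend only on $x$ and $y$. So it is enough to fix a compact interval $Y\subset(0,\infty)$ and to treat almost all $(x,y)\in[0,1]\times Y$ in the general case, and $x=0$ and almost all $y\in Y$ in the rectangular case. We write $\|\cdot\|$ for the $L^1$-norm on this parameter set, with respect to $dx\,dy$ and $dy$ respectively. Implied constants may depend on $Y$ and $\eta$, the number $N$ is large, and
$$L=\log N,\qquad M=N^{1/2},\qquad H=ML^{-11},\qquad \Delta_0=N^{3/4}.$$

Let $\mathcal K\subset\R^2$ be the convex cone defined by the sign conditions on $(m,n)$ in the introduction. The area $\rho$ of $\mathcal K\cap\{q\le1\}$ is $\pi/(2\sqrt y)$ in the general case and $\pi/(4\sqrt y)$ in the rectangular case. Thus the $\Lambda_j$ are the numbers $\rho q(\vv)$ with $\vv\in\mathcal K\cap\Z^2$. Define
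$$R(N,\Delta)=\#\{(\vv,\vw)\in(\mathcal K\cap\Z^2)^2\mid q(\vv),q(\vw)\le N,\ 0<q(\vv)-q(\vw)\le\Delta\}.$$
For distinct $\vv,\vw\in\mathcal K$ the difference $q(\vv)-q(\vw)$ is a non-zero polynomial in the parameters. Hence, outside a null set, the $\Lambda_j$ are distinct and
\begin{equation}\label{PR}
N\,P(\bm\alpha,N,[0,\Delta])=R(N/\rho,\Delta/\rho).
\end{equation}

\begin{prop}\label{prop3}
Let $0<\eta\le1/4$ and $\Delta\le\Delta_0$. Assume that $\Delta\ge L^{105}/N$ in the general case and $\Delta\ge N^{-1+\eta}$ in the rectangular case. Then
$$\Big\|\frac{R(N,\Delta)}{N\Delta}-\rho^2\Big\|\ll L^{-9/4}.$$
\end{prop}

This is proved in Section \ref{proof3}. To deduce the theorems, we may assume $\eta\le1/4$, and we use the proposition with $\eta/2$. Fix $\theta>1$ and consider the pairs $(N,\Delta)=(\theta^j,\theta^k)$, $j,k\in\Z$, in its range. There are $O_\theta(j)$ of them for each large $j$, and $\sum_j j\cdot j^{-9/4}<\infty$. So the sum of $|R(N,\Delta)/(N\Delta)-\rho^2|$ over these pairs is integrable, and almost everywhere its terms tend to zero.

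Now let $N$ be large and let $\Delta$ be in the range of the relevant theorem. Then $(N/\rho,\Delta/\rho)$ lies between two such pairs $(\theta^j,\theta^k)$ and $(\theta^{j+1},\theta^{k+1})$. As $R$ is non-decreasing in both arguments, \eqref{PR} gives almost everywhere
$$\theta^{-2}-o(1)\le P(\bm\alpha,N,[0,\Delta])/\Delta\le\theta^2+o(1),$$
uniformly in $\Delta$. Letting $\theta\to1$ along a sequence proves both theorems.

\section{Proof of Proposition \ref{prop3}}\label{proof3}

The number of integer points in a convex plane set differs from its area by $O(1+\text{perimeter})$. This gives Weyl's law
$$\#\{\vv\in\mathcal K\cap\Z^2\mid q(\vv)\le X\}=\rho X+O(M),\qquad 0\le X\ll N,$$
and its analogue for all of $\Z^2$. In $R(N,\Delta_0)$, each $\vv$ with $q(\vv)\ge\Delta_0$ therefore has $\rho\Delta_0+O(M)$ partners $\vw$, while the other $\vv$ contribute $O(\Delta_0^2)$. Hence
\begin{equation}\label{long}
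R(N,\Delta_0)/\Delta_0=\rho^2N+O(N^{3/4}).
\end{equation}

To compare the two windows we make the usual substitution $\va=\vv-\vw$, $\vb=\vv+\vw$. It identifies $\Z^2\times\Z^2$ with the set of integer pairs $\va\equiv\vb \pmod 2$, and
$$q(\vv)-q(\vw)=Q(\va,\vb):=ya_1b_1+(a_2+xa_1)(b_2+xb_1).$$
Tile $\R^4$ by half-open cubes of side $H$ parallel to the axes. A \emph{cell} consists of all such $(\va,\vb)$ in one cube and one residue class modulo $2$. It is a product of four arithmetic progressions of difference $2$, each with $\asymp H$ terms. We keep only the cells within distance $CM$ of the origin, where $C=C(Y)$ is so large that they cover all pairs with $q(\vv),q(\vw)\le N$. The cells do not depend on $x$ or $y$. For a cell $\cC$ put
$$f_\cC(\Delta)=\frac1\Delta\#\{(\va,\vb)\in\cC\mid0<Q(\va,\vb)\le\Delta\}.$$

Fix the parameters for a moment, and let $\Omega=\mathcal K\cap\{q\le N\}$. Call a cell \emph{inner} if all of its points satisfy $\vv,\vw\in\Omega$, and a \emph{boundary} cell if some but not all of them do. Then $R(N,\Delta)/\Delta$ lies between the sum of $f_\cC(\Delta)$ over the inner cells and the sum over the inner and boundary cells. The same holds for $\Delta_0$, and so
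$$\Big|\frac{R(N,\Delta)}{\Delta}-\frac{R(N,\Delta_0)}{\Delta_0}\Big|\le\sum_{\cC}|f_\cC(\Delta)-f_\cC(\Delta_0)|+\sum_{\cC\text{ boundary}}f_\cC(\Delta_0).$$
At every point of a boundary cell, one of $\vv,\vw$ is within $O(H)$ of $\partial\Omega$. This leaves $O(HM)$ choices for it. By Weyl's law the condition $0<Q\le\Delta_0$ then leaves $O(\Delta_0)$ choices for the other. Thus the last sum is $O(HM)$, and \eqref{long} yields
\begin{equation}\label{reduce}
\Big\|\frac{R(N,\Delta)}{\Delta}-\rho^2N\Big\|\ll NL^{-11}+\sum_\cC\|f_\cC(\Delta)-f_\cC(\Delta_0)\|.
\end{equation}

A cell is \emph{degenerate} if $|a_1b_1|\le NL^{-5}$ at all of its points.

\begin{prop}\label{prop4}
For every $\Delta>0$, the sum of $\|f_\cC(\Delta)\|$ over the degenerate cells is $O(NL^{-3})$.
\end{prop}

A non-degenerate cell is \emph{regular} if it contains a point with $0<Q\le\Delta_0$ for some value $(x_0,y_0)$ of the parameters. We fix such a \emph{base point} and denote by $\tau=\tau_\cC$ the value of $a_1b_1$ there. Since $a_1b_1$ varies by $O(HM)$ on a cell, throughout a regular cell we have
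\begin{equation}\label{size}
NL^{-5}\ll|\tau|\ll N,\qquad a_1b_1=\tau(1+O(L^{-6})),\qquad ML^{-5}\ll|a_1|,|b_1|\ll M.
\end{equation}

\begin{prop}\label{prop5}
Under the assumptions of Proposition \ref{prop3}, every regular cell satisfies
$$\|f_\cC(\Delta)-f_\cC(\Delta_0)\|\ll H^4|\tau|^{-1}L^{-5/2}.$$
\end{prop}

These two propositions are proved in Sections \ref{proof4} and \ref{proof5}. Cells that are neither degenerate nor regular do not contribute to \eqref{reduce}. By \eqref{size},
$$\sum_{\cC\text{ regular}}\frac{H^4}{|\tau_\cC|}\ll\sum_{\cC\text{ regular}}\ \sum_{(\va,\vb)\in\cC}\frac1{|a_1b_1|}\ll N(\log L)^2.$$
Hence \eqref{reduce} is $O(NL^{-5/2}(\log L)^2)$, which proves Proposition \ref{prop3}.

\section{Proof of Proposition \ref{prop4}}\label{proof4}

Write $A=a_2+xa_1$ and $B=b_2+xb_1$, so that $Q=ya_1b_1+AB$ and $A,B\ll M$.

First fix $x,a_1,b_1$ with $k=|a_1b_1|\ne0$. The condition $0<Q\le\Delta$ forces $AB\ll k+\Delta$. Treating $|A|<1$ separately, we see that the number of possible $(a_2,b_2)$ is
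$$\ll M+\sum_{\substack{A\in\Z+xa_1\\1\le|A|\ll M}}\Big(1+\frac{k+\Delta}{|A|}\Big)\ll M+(k+\Delta)L.$$
Each satisfies the condition on a set of $y\in Y$ of measure $\ll\min(1,\Delta/k)\ll\Delta/(k+\Delta)$. After division by $\Delta$, these terms contribute
$$\ll\sum_{0<|a_1b_1|\le NL^{-5}}\Big(\frac M{|a_1b_1|}+L\Big)\ll ML^2+NL^{-3}.$$

By symmetry it remains to consider $a_1=0$. Then $a_2\ne0$ and $0<|b_2+xb_1|\le\Delta/|a_2|$. As a function of the parameters, $xb_1$ is either identically zero or uniformly distributed modulo $1$. Either way, there are on average at most $2\Delta/|a_2|$ choices of $b_2$. Summing over $a_2,b_1\ll M$ and dividing by $\Delta$ gives $O(ML)$, which completes the proof.

\section{Proof of Proposition \ref{prop5}}\label{proof5}

We begin with an inequality that serves in both cases. For real $h\ne0$ let $\chi_h$ be $1/|h|$ times the indicator function of the interval between $0$ and $h$. To a family of $O(N^2)$ real numbers $\lambda$, repetitions allowed, we attach
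$$g_h(z)=\sum_\lambda\chi_h(z-\lambda),\qquad F(t)=\sum_\lambda e^{it\lambda}.$$
The Fourier transform $(e^{ith}-1)/(ith)$ of $\chi_h$ is both $1+O(|th|)$ and $O(\min(1,|th|^{-1}))$. Suppose that $\Delta/N\ll|h|\le|h_0|\ll N^{-1/5}$. Then Plancherel's theorem gives
\begin{equation}\label{planch}
\int_\R|g_h-g_{h_0}|^2\,dz\ll N^{4-1/10}+\int_{|t|\ge N^{1/10}}|F(t)|^2W(t)\,dt,
\end{equation}
where $W(t)=\min(1,N/(\Delta|t|))^2$. Indeed, for $|t|\le N^{1/10}$ the transform of $g_h-g_{h_0}$ is $O(N^{2-1/10})$.

\subsection{The general case}

For $(\va,\vb)\in\cC$ put $r=a_2/a_1$ and $s=b_2/b_1$. Then
$$Q=a_1b_1(y-\lambda),\qquad\lambda=-(x+r)(x+s).$$
We use this family of $\lambda$, with $h=\Delta/\tau$ and $h_0=\Delta_0/\tau$. The condition $0<Q\le\Delta$ says that $y-\lambda$ lies between $0$ and $\Delta/(a_1b_1)=h(1+O(L^{-6}))$. Therefore
\begin{equation}\label{freeze}
\big\||\tau|f_\cC(\Delta)-g_h(y)\big\|\ll H^4L^{-6},
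\end{equation}
and likewise for $\Delta_0$ and $h_0$. We show below that for $T\ge1$
\begin{equation}\label{key1}
\int_0^1\int_{T\le|t|\le2T}|F(t)|^2\,dt\,dx\ll L^{12}\Big(TN^2+\frac{N^4}T\Big).
\end{equation}
Summing over dyadic $T\ge N^{1/10}$ in \eqref{planch}, we obtain
$$\int_0^1\int_\R|g_h-g_{h_0}|^2\,dy\,dx\ll L^{12}\Big(\frac{N^3}\Delta+N^{4-1/10}\Big)\ll N^4L^{-93}=(H^4L^{-5/2})^2.$$
The Cauchy--Schwarz inequality and \eqref{freeze} now give the proposition in the general case.

\subsection{Proof of \eqref{key1}}

We have $|F(t)|=|\sum_\cC e^{i(tx(r+s)+trs)}|$. The substitution $u=tx$ bounds the left side of \eqref{key1} by
$$\frac1T\int_{-2T}^{2T}\int_{-2T}^{2T}\Big|\sum_\cC e^{i(u(r+s)+trs)}\Big|^2du\,dt.$$
As in the double large sieve \cite{BI}, insert the weight $(\sin(u/2T)/(u/2T))^2$ and the same weight in $t$, extend the integral to $\R^2$, and expand the square. The weight is $\gg1$ on $[-2T,2T]$, and its Fourier transform is $O(T)$ and supported in $[-1/T,1/T]$. The result is $O(T\mathcal N)$, where $\mathcal N$ counts the pairs of points $(\va,\vb),(\va',\vb')\in\cC$ with
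$$|r+s-r'-s'|\le1/T,\qquad|rs-r's'|\le1/T.$$

By \eqref{size}, $r$ and $s$ are $O(L^5)$, and they vary by $O(L^{10}H/M)=O(1/L)$ on $\cC$. At the base point,
$$(r-s)^2\ge-4(x_0+r)(x_0+s)=4y_0+O(\Delta_0/|\tau|)\gg1.$$
Hence $|s-r'|\gg1$ for any two points of $\cC$. For the pairs counted by $\mathcal N$, the identity
$$(r-r')(s-r')=(rs-r's')-r'(r+s-r'-s')$$
now shows that $r-r'$, and then also $s-s'$, is $O(L^5/T)$.

Let $\nu(r)$ be the number of $\va\ll M$ with $a_2/a_1=r$. If $r=c_2/c_1$ in lowest terms, then $\nu(r)\ll M/|\mathbf c|$, so $\sum_r\nu(r)^2\ll NL$. Distinct fractions with denominators $O(M)$ are $\gg1/N$ apart. Using $2\nu(r)\nu(r')\le\nu(r)^2+\nu(r')^2$, we find that the number of possible $(\va,\va')$ is at most
$$\sum_{r-r'\ll L^5/T}\nu(r)\nu(r')\ll\Big(1+\frac{NL^5}T\Big)NL.$$
The same bound holds for $(\vb,\vb')$. Thus $\mathcal N\ll L^{12}(N^2+N^4/T^2)$, which proves \eqref{key1} and with it Theorem \ref{thm1}.

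\subsection{The rectangular case}\label{rect}

Besides $\sum_{n\le X}d_4(n)^2\ll X(\log X)^{15}$, we use three standard estimates with absolute implied constants.
\begin{itemize}
\item[(a)] \emph{The upper bound sieve} (\cite[Theorem 2.2]{HR} with Mertens' formula). If $2\le Z\le Z'\le H$, an interval of length $H$ contains $O(H\log Z/\log Z')$ integers with no prime factor in $(Z,Z']$.
\item[(b)] \emph{The mean value theorem} \cite[Theorem 9.1]{IK}. For $T,X\ge1$ and complex $c_n$,
$$\int_{-T}^T\Big|\sum_{n\le X}c_nn^{it}\Big|^2dt\ll(T+X)\sum_{n\le X}|c_n|^2.$$
\item[(c)] \emph{Van der Corput's bound} (\cite[Theorem 2.9]{GK}, the exponent pair $(\frac1{30},\frac{26}{30})$). For $1\le U\le U'\le2U$ and $|t|\ge1$,
$$\sum_{U<n\le U'}n^{it}\ll|t|^{1/30}U^{5/6}+U/|t|.$$
\end{itemize}
Writing $n=2n'$ shows that (c) also holds for the sum over even $n$, and hence for the sum over odd $n$.

Now $Q=ya_1b_1+a_2b_2$. The value $\tau'$ of $-a_2b_2$ at the base point is $y_0\tau+O(\Delta_0)$, so $\tau'/\tau$ is positive and $\asymp1$. Consequently \eqref{size} also holds with $\tau',-a_2,b_2$ in place of $\tau,a_1,b_1$, and each coordinate has constant sign on $\cC$. Putting $(n_1,n_2,n_3,n_4)=(|a_1|,|b_1|,|a_2|,|b_2|)$, we identify $\cC$ with a product $I_1\times\dots\times I_4$ of progressions of difference $2$. We take
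$$\lambda=\log\frac{n_3n_4}{n_1n_2},\qquad h=\frac\Delta{\tau'},\qquad h_0=\frac{\Delta_0}{\tau'}.$$
The condition $0<Q\le\Delta$ says that $\log y-\lambda$ lies between $0$ and $\log(1-\Delta/(a_2b_2))=h(1+O(L^{-6}))$. So \eqref{freeze} holds with $\tau'$ and $g_h(\log y)$, and likewise for $\Delta_0$ and $h_0$. It therefore suffices to prove
\begin{equation}\label{goal}
\int_{\log Y}|g_h-g_{h_0}|\,dz\ll H^4L^{-5/2}.
\end{equation}
The left side is subadditive when $\cC$ is split into pieces, and a single point contributes at most $2$.

By a \emph{block} we mean a set $\{pm\mid p\in\mathcal P,\ m\in\mathcal M\}$ in which the products are distinct and $\mathcal P$ is a set of primes in $(Z,2Z]$, for some $\exp(L^{1/6})\le Z\le N^\eta$. We show below that each $I=I_i$ has a partition
\begin{equation}\label{blocks}
I=\mathcal E\cup\bigcup_{0\le j<J}\mathcal B_j,\qquad\#\mathcal E\ll HL^{-5/6},\qquad J\ll L^{14},
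\end{equation}
into an exceptional set $\mathcal E$ and blocks $\mathcal B_j$.

There are $O(H^4L^{-5/2})$ points for which $n_1,n_2,n_3$ are all exceptional, and we discard them. Sort the others by their first non-exceptional coordinate and the block containing it. This produces $O(L^{14})$ product sets $\mathcal A_1\times\mathcal A_2\times\mathcal A_3\times I_4$, where $\mathcal A_i\subseteq I_i$ and one of the $\mathcal A_i$ is a block. For the sum $F$ attached to any one of them we shall prove
\begin{equation}\label{key2}
\int_{|t|\ge N^{1/10}}|F(t)|^2W(t)\,dt\ll N^4L^{-185}.
\end{equation}
By \eqref{planch} and Cauchy--Schwarz, these sets together contribute $O(N^2L^{-78})=O(H^4L^{-34})$ to \eqref{goal}. It remains to establish \eqref{blocks} and \eqref{key2}.

\subsection{Proof of \eqref{blocks}}

Let $\kappa=L^{-13}$ and $Z_j=(1+\kappa)^j\exp(L^{1/6})$, and let $J\ll L/\kappa$ be maximal with $Z_J\le N^\eta$. For $0\le j<J$ let $\mathcal P_j$ be the set of primes in $(Z_j,Z_{j+1}]$. Let $\mathcal M_j$ consist of those $m$ that have no prime factor in $(Z_0,Z_{j+1}]$ and satisfy $pm\in I$ for every $p\in\mathcal P_j$. Put $\mathcal B_j=\mathcal P_j\mathcal M_j$. In each product, $p$ is the least prime factor of $pm$ exceeding $Z_0$. So the $\mathcal B_j$ are disjoint blocks, possibly empty.

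Replacing a factor $p\in\mathcal P_j$ of $n\in I$ by another prime of $\mathcal P_j$ preserves the parity of $n$ and changes $n$ by $O(\kappa M)$. Hence an element of $I$ that lies in no block
\begin{itemize}
\item has no prime factor in $(Z_0,Z_J]$, or
\item is divisible by $pp'$ with $p,p'$ (possibly equal) in the same $\mathcal P_j$, or
\item is within $O(\kappa M)$ of an end of $I$.
\end{itemize}
By (a) there are $O(HL^{-5/6})$ elements of the first kind. Since $\sum_{p\in\mathcal P_j}1/p\le\kappa+1/Z_j\ll\kappa$, there are $O(MJ\kappa^2+\kappa M)=O(H/L)$ of the other two kinds. This proves \eqref{blocks}.

\subsection{Proof of \eqref{key2}}

The sum $F$ is a product of four sums, and the sum over the block factors once more. Conjugating the sums over $n_1$ and $n_2$, we get $|F|=|SG|$ with
$$S(t)=\sum_{p\in\mathcal P}p^{it},\qquad G(t)=\sum_{n\ll N^2/Z}c_nn^{it},\qquad0\le c_n\le d_4(n).$$
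Since $Z\le N^\eta$, (b) gives $Z^2\int_{-T}^T|G|^2\,dt\ll TN^{2+\eta}L^{15}$ for $T\ge N^{2-\eta}$. Moreover $W(t)\le\min(1,N^{2-\eta}/|t|)^2$. By dyadic summation,
$$Z^2\int_\R|G|^2W\,dt\ll N^4L^{15},\qquad Z^2\int_{|t|\ge N^2}|G|^2W\,dt\ll N^{4-\eta}L^{15}.$$
The first bound settles those $t$ for which $|S(t)|\le ZL^{-100}$. The second settles $|t|\ge N^2$, because $|S|\le Z$. We are left with
$$\mathcal U=\{t\mid N^{1/10}\le|t|\le N^2,\ |S(t)|>ZL^{-100}\}.$$

We bound the measure of $\mathcal U$ by a high moment, following \cite[Lemma 8]{MR}. Let $k=\lceil2L/\log Z\rceil\ll L^{5/6}$. The polynomial $S^k$ is supported on integers up to $(2Z)^k$, a bound which exceeds $N^2$. Its coefficients lie in $[0,k!]$ and add up to at most $Z^k$. By (b),
$$\operatorname{meas}\mathcal U\ll\Big(\frac{L^{100}}Z\Big)^{2k}(2Z)^k\,k!\,Z^k\le(2kL^{200})^k=N^{o(1)}.$$
For $t\in\mathcal U$ we have $M^{1/5}\le|t|\le M^4$, so (c) gives $\sum_{n\in I_4}n^{it}\ll M^{29/30}$. Estimating the other three sums trivially, we get $|F(t)|^2\ll N^{4-1/30}$. Thus $\mathcal U$ contributes at most $N^{4-1/30+o(1)}$. This proves \eqref{key2}, and completes the proof of Proposition \ref{prop5} and of Theorem \ref{thm2}.

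\end{document}
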